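\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tg}{\mathsf t}
\newcommand{\s}{\mathsf s}
\newcommand{\m}{\mathsf m}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathsf D}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Dirac groupoids and equivariant Manin pairs}
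\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the multiplicative Dirac structures in an arbitrary
multiplicative Courant algebroid, over an arbitrary Lie groupoid, by
equivariant Manin pairs over the manifold of units. For source
connected groupoids we find the exact obstruction to the integration
of a Dirac bialgebroid. It is a monodromy representation, which is in
general not abelian. We also classify the ambient multiplicative
Courant structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Dirac structures are a common generalisation of Poisson bivectors,
closed $2$-forms and foliations. On a Lie groupoid $G\rr M$ with Lie
algebroid $A$, a Dirac structure is called \emph{multiplicative} if it
is a subgroupoid of $\TT G=TG\oplus T^*G\rr TM\oplus A^*$. When $G$ is
source simply connected, the three basic cases correspond to Lie
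bialgebroids \cite{MX}, IM-$2$-forms \cite{BCWZ} and infinitesimal
ideal systems \cite{JO}.

Building on work of Ortiz \cite{Or}, Jotz Lean \cite{J14} unified these
correspondences. An \emph{$A$-Manin pair} consists of a Courant
algebroid $C$ over $M$, a Dirac structure $U\subseteq C$ and a morphism
$\Phi\colon A\oplus T^*M\to C$ of (degenerate) Courant algebroids. One
requires that $U+\operatorname{im}\Phi=C$, and that the injective map
$\iota=\Phi^t|_U\colon U\to TM\oplus A^*$ preserves the anchors. The
triple $(A,U,\iota)$ is a \emph{Dirac bialgebroid}. The main theorem of
\cite{J14} is a bijection between the multiplicative Dirac structures
on a source simply connected $G$ and the equivalence classes of Dirac
bialgebroids over $A$.

That theorem has two restrictions. It fails when the source fibres are
not connected or not simply connected. It also excludes twisted Dirac
structures and, more generally, Dirac structures in other
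multiplicative Courant algebroids, or \emph{CA-groupoids}
\cite{Me,LS,LB}. Both restrictions have been lifted in special cases.
\begin{itemize}
\item Li-Bland and Meinrenken \cite{LM14}, extending a result of
\v Sira\v n, classify multiplicative Manin pairs over any Lie
\emph{group}, provided that the multiplication is a morphism of Manin
pairs. See \cite{LS} for this class over groupoids.
\item In \cite{LM24} they integrate a Manin pair $(C,A)$ to groupoids
$G$ that need not be source simply connected, using an action of the
jet groupoid $J^1G$ on $C$. This covers Poisson groupoids. There $A$ is
itself a Dirac structure in $C$, whereas in general $\Phi|_A$ is not
injective, isotropic or of constant rank.
\item Jotz Lean \cite{J18b} associates a Manin pair to an LA-Dirac
structure in any LA-Courant algebroid.
\end{itemize}

Here we remove both restrictions. Let us first state the result for
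$\TT G$.

\begin{theorem}\label{standard}
Let $G\rr M$ be any Lie groupoid. The multiplicative Dirac structures
on $G$ are in bijection with the isomorphism classes of $A$-Manin pairs
$(C,U,\Phi)$ endowed with an orthogonal representation of $J^1G$ on $C$
such that:
\begin{enumerate}
\item $\Phi$ is equivariant, and the jets of local bisections of $G$
act by Courant automorphisms;
\item $\frac{d}{d\varepsilon}\big|_{0}(j^1\exp\varepsilon a)^*c
=\lb\Phi(a,0),c\rb$ for $a\in\Gamma(A)$ and $c\in\Gamma(C)$;
\item an element of $J^1G$ over a unit $x$, written as the graph of
$\psi\colon T_xM\to A_x$, acts by
\[c\mapsto c+\Phi\bigl(\psi X,\,-((1+\rho\psi)\inv)^t\psi^t\alpha\bigr),
\qquad (X,\alpha)=\Phi^tc.\]
\end{enumerate}
\end{theorem}
The subbundle $U$ is not required to be invariant.

The units of a general CA-groupoid $\E$ carry a Poisson Lie
$2$-algebroid $(\PP,\delta)$, which we call its \emph{base}. In
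Definitions~\ref{def:main} and~\ref{def:equivariant} we introduce Dirac
bialgebroids in $\PP$ and (equivariant) $\PP$-Manin pairs. For
$\E=\TT G$ they reduce to the notions above. Note that $\E$ can only
contain a Dirac structure if it has split signature.

\begin{theorem}\label{main}
Let $\E$ be a CA-groupoid of split signature over any Lie groupoid
$G\rr M$, with base $(\PP,\delta)$.
\begin{enumerate}
\item The multiplicative Dirac structures in $\E$ are in bijection with
the isomorphism classes of equivariant $\PP$-Manin pairs.
\item Let $G$ be source connected. Then a multiplicative Dirac
structure is determined by its Dirac bialgebroid. Every Dirac
bialgebroid in $\PP$ has monodromy representations
\[\mu_x\colon\pi_1(\tg\inv(x),x)\to O(C_x),\qquad x\in M,\]
and it comes from a multiplicative Dirac structure in $\E$ if and only
if all of them are trivial.
\end{enumerate}
\end{theorem}
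The theorem of \cite{J14} is the case of (2) in which $\E=\TT G$ and
the fundamental groups vanish. Our proof uses neither that theorem nor
the integration result of \cite{Or}. Next we describe the ambient
object.

\begin{theorem}\label{ambient}
\begin{enumerate}
\item Let $\E$ be a metric VB-groupoid of split signature over any Lie
groupoid. The Courant structures making $\E$ a CA-groupoid are in
bijection with the equivariant differentials on $\PP$
(Definition~\ref{def:differential}).
\item Passing to the base is an equivalence from source simply
connected CA-groupoids to integrable Poisson Lie $2$-algebroids, both
taken with their isomorphisms. Hence the multiplicative Manin pairs
over source simply connected groupoids are classified by the Dirac
bialgebroids in integrable Poisson Lie $2$-algebroids.
\end{enumerate}
\end{theorem}
In (1) the metric VB-groupoid stays part of the data. This cannot be
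avoided, since for a discrete group it contains an arbitrary
representation. In (2), integrability refers to the VB-algebroid $\A$
of \S\ref{sec:lie3}, and we show in \S\ref{ex:nonint} that
integrability of $A$ is not enough.

We claim no priority for the first sentence of (2). Li-Bland \cite{LB}
asserts, by way of graded manifolds, that LA-Courant algebroids are the
infinitesimal counterparts of CA-groupoids. Man\c cur \cite{Ma} notes
that a direct argument is lacking, and gives one for Drinfeld doubles.
We give a proof in general.

\subsection*{Methodology and outline of the paper}
The central observation is that a Dirac bialgebroid defines a metric
vector bundle $W\to G$, with a flat connection along the target fibres,
whose restriction to $M$ is $C$. Multiplicative Dirac structures turn
out to be certain flat trivialisations of $W$.

Section~\ref{sec:prelim} collects the background.
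Section~\ref{sec:manin} constructs $W$ and the Manin pair,
Section~\ref{sec:triv} relates Dirac groupoids to trivialisations, and
Section~\ref{sec:main} proves Theorems~\ref{standard} and~\ref{main}.
Section~\ref{sec:ambient} proves Theorem~\ref{ambient}, and
Section~\ref{sec:ex} gives examples.

Several ideas are borrowed. The graded view of CA-groupoids comes from
\cite{Me,LS}, the fat groupoid from \cite{GM} (see also \cite{Ob}), and
the use of a jet action on $C$ from \cite{LM24}. Lemma~\ref{reduction}
is a local case of the coisotropic reduction in \cite{BCMZ}. The
integration of $\delta$ is modelled on the lifting theorems of
\cite{MX,ILX}.

\subsection*{Notation and conventions}
The manifold $M$ and the source fibres are Hausdorff, but $G$ need not
be. The product $gh$ is defined when $\s(g)=\tg(h)$. The Lie algebroid
$A=\ker T\s|_M$, with anchor $\rho$, is defined by right-invariant
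vector fields. Source simply connected includes source connected.
Algebras of functions are sheaves, and a \emph{metric} is a
nondegenerate symmetric pairing. The bundle $\E$ has constant rank;
subbundles of its units may have different ranks over different
components of $M$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Courant algebroids and graded manifolds}\label{sec:graded}
We use the following dictionary \cite{Ro,BIS,BCMZ}. A metric vector
bundle $E\to N$ is equivalent to a symplectic graded manifold of degree
$2$. Its sheaf of functions $\OO_E$ has a Poisson bracket of degree
$-2$. We have $\OO_E^0=C^\infty(N)$ and
$\OO_E^1=\Gamma(E^*)\simeq\Gamma(E)$, with $\{e,e'\}=\langle e,e'\rangle$.
The map $\varphi\mapsto\{\varphi,\cdot\}$ identifies $\OO^2_E$ with the
metric derivations of $E$, that is, with the linear vector fields
preserving $\kappa(e)=\frac12\langle e,e\rangle$.

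Coordinates $x^i$ on $N$ and a frame with constant pairings give
Darboux coordinates, in which $p_{x^i}$ is the derivation over
$\partial/\partial x^i$ that kills the frame. Symplectomorphisms are
the same as isometries, so they are determined in degrees $0$ and $1$.

Lagrangian submanifolds correspond to Lagrangian subbundles $L\to S$
over submanifolds $S\subseteq N$. The vanishing ideal $I(L)$ is closed
under the bracket. It is generated by the functions vanishing on $S$,
the linear functions vanishing on $L$, and the elements of $\OO_E^2$
tangent to $L$. If $S=N$, then $\OO_E/I(L)=\Gamma(\wedge L^*)$.

Courant structures are the functions $\Theta\in\OO_E^3$ with
$\{\Theta,\Theta\}=0$, via $\lb e,e'\rb=\{\{\Theta,e\},e'\}$ and
$\mathcal Df=\{\Theta,f\}$. The subbundle $L$ is a Dirac structure
(with support $S$) if and only if $\Theta\in I(L)$. Passing to the
opposite metric $\overline E$ changes the signs of the Poisson bracket
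and of $\Theta$.

\begin{lemma}\label{poincare}
Let $p\colon\mathcal X\to\mathcal Y$ be a submersion of
$\mathbb N$-graded manifolds with a section $\sigma$, and let $\alpha$
be a closed homogeneous $1$-form along the fibres. There is a unique
germ along $\sigma$ of a primitive $F$ of $\alpha$ with $\sigma^*F=0$.
If the fibres of the underlying smooth map are connected, there is at
most one such global primitive. If they are also simply connected,
there is exactly one.
\end{lemma}
\begin{proof}
In adapted coordinates, the Poincar\'e lemma with parameters shows that
local primitives exist and are unique up to pullbacks by $p$. (The
fibre coordinates of positive degree are contracted by their Euler
vector field.) This gives the germ along $\sigma$. It also shows that
germs of primitives continue uniquely along paths in the fibres, in a
homotopy invariant way. Covering a path by finitely many adapted
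charts, we see that continuation along nearby paths in nearby fibres
gives germs of one and the same local primitive. Both global claims
follow.
\end{proof}

\subsection{CA-groupoids}
A \textbf{metric VB-groupoid} is a VB-groupoid $\E\rr V$ over $G\rr M$
with a metric for which the graph of the multiplication is Lagrangian
in $\E\times\E\times\overline\E$. In particular
\[\langle e_1e_2,e_1'e_2'\rangle=\langle e_1,e_1'\rangle+\langle e_2,e_2'\rangle.\]
It is a \textbf{CA-groupoid} if $\E$ is a Courant algebroid and this
graph is a Dirac structure with support. A Dirac structure
$\D\subseteq\E$ is \textbf{multiplicative} if it is a subgroupoid, and
$(\E,\D)$ is then a \textbf{multiplicative Manin pair}.

The units $V$ are Lagrangian in $\E|_M$, so the metric identifies the
core $Q=\ker\s|_M$ with $V^*$. Write $\partial=\tg|_Q\colon Q\to V$.
For $q\in\Gamma(Q)$ set $q^r(g)=q\cdot0_g$ and
$q^l(g)=0_g\cdot(q-\partial q)$. These sections span $\ker\s$ and
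$\ker\tg$ respectively, and
\begin{equation}\label{pairing}
\langle q^r,e\rangle=\langle q,\tg e\rangle,\qquad
\langle q^l,e\rangle=\langle q,\s e\rangle.
\end{equation}
Hence $(\ker\s)^\perp=\ker\tg$.

A Lagrangian subspace $\Lambda\subseteq\E_g$ complementary to $\ker\s$
is therefore also complementary to $\ker\tg$. These subspaces form an
open subset $\widehat G$ of the Lagrangian Grassmann bundle of $\E$,
which is a Lie groupoid over $M$ under the product of $\E$. We write
$\Lambda(v)$ for the element of $\Lambda$ with source $v$. The left
translation $L_\Lambda e=\Lambda(\tg e)\cdot e$ is an isometry
$\E_h\to\E_{gh}$. It preserves $\s$, fixes the sections $q^l$, and
defines an action on $Q$ by $L_\Lambda q^r=(\Lambda\cdot q)^r$. A local
bisection $b$ of $\widehat G$ gives in the same way a local isometry
$L_b$ of $\E$.

If $\E$ has split signature, the submersion $\widehat G\to G$ is onto.
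Indeed, in $\E_g$ write $\ker\s=N\oplus F$ and $\ker\tg=N\oplus F'$,
where $N$ is the common radical. Then $F$ and $F'$ have equal
dimensions and opposite signatures. Take for $\Lambda$ the sum of the
graph of an anti-isometry $F\to F'$ and an isotropic complement of $N$
in $(F\oplus F')^\perp$.

\subsection{The base of a CA-groupoid}
Let $\GG$ be the graded manifold of a metric VB-groupoid $\E$. Let
$\MM\subseteq\GG$ be the Lagrangian submanifold given by $V$, and let
$\PP$ be its sheaf of functions. Then $\PP^0=C^\infty(M)$,
$\PP^1=\Gamma(Q)$, and there is an exact sequence
\[0\to\Gamma(\wedge^2Q)\to\PP^2\to\Gamma(A)\to0.\]
The following facts are familiar from \cite{Me,LS}. We prove them in
the appendix. Subscripts indicate pullbacks from the factors of a
product.

\begin{proposition}\label{base}
\begin{enumerate}
\item The elements $\varphi\in\PP^2$ are the linear sections $\xi$ of
the Lie algebroid of $\E\rr V$ with $d\kappa(\xi)=0$. There are
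submersions $\tg,\s\colon\GG\to\MM$, equal to the identity on $\MM$,
with $\tg^*q=q^r$ and $\s^*q=q^l$. The functions $\tg^*\varphi$ and
$\s^*\varphi$ are the right- and left-invariant vector fields $\xi^r$
and $\xi^l$.
\item The graph of the multiplication of $\E$ defines the graph of a
map $\m\colon\GG^{(2)}=\GG\times_\MM\GG\to\GG$, with $\tg\m=\tg\pr_1$
and $\s\m=\s\pr_2$, for which $\MM$ is a two-sided unit. A local
bisection $b$ of $\widehat G$ defines a local section $\beta$ of $\s$,
and $L_b(y)=\m(\beta(\tg y),y)$.
\item $\PP$ has a Poisson bracket for which $\tg$ is Poisson and $\s$
is anti-Poisson, and $\{\tg^*\PP,\s^*\PP\}=0$. If $f$ runs through
coordinates on $\MM$, the Hamiltonian vector fields $X_f$ of the
$\tg^*f$ form a frame of the vertical bundle of $\s$.
\item A Courant structure $\Theta$ makes $\E$ a CA-groupoid if and only
if $\m^*\Theta=\Theta_1+\Theta_2$. In that case $\Theta|_\MM=0$, and
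there is a unique map $\delta$ on $\PP$ with
$\{\Theta,\tg^*f\}=\tg^*\delta f$ and $\{\Theta,\s^*f\}=\s^*\delta f$.
\end{enumerate}
\end{proposition}

The map $\delta$ is a \textbf{differential}: a derivation of degree $1$
of the product and of the bracket, with $\delta^2=0$. A graded manifold
of degree $2$ with a Poisson bracket of degree $-2$ and a differential
is a \textbf{Poisson Lie $2$-algebroid}. These are equivalent to
LA-Courant algebroids \cite{LB,J18b}. We call $(\PP,\delta)$ the
\textbf{base} of $\E$.

A bisection $b$ acts on $\PP$ by $b^*=(\tg\circ\beta)^*$. With
$\theta_b=\beta^*\Theta\in\PP^3$, parts (2) and (4) give
\begin{equation}\label{translation}
L_b^*\s^*=\s^*,\qquad L_b^*\tg^*=\tg^*b^*,\qquad
L_b^*\Theta=\Theta+\tg^*\theta_b.
\end{equation}

\section{$\PP$-Manin pairs and Dirac bialgebroids}\label{sec:manin}
\begin{definition}\label{def:main}
Let $(\PP,\delta)$ be a Poisson Lie $2$-algebroid, with
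$\PP^1=\Gamma(Q)$ and $V=Q^*$.
\begin{enumerate}
\item A \textbf{Dirac bialgebroid in $\PP$} is a subbundle
$U\subseteq V$ with an algebra morphism $\PP\to\Gamma(\wedge U^*)$
which is the identity in degree $0$ and the restriction in degree $1$,
and whose kernel $I$ is closed under $\delta$ and under the bracket.
\item A \textbf{$\PP$-Manin pair} is a Courant algebroid $(C,\Theta_C)$
over $M$, a Dirac structure $U\subseteq C$ and a morphism
$J\colon\PP\to\OO_C$ of graded Poisson algebras. We require that $J$ is
the identity in degree $0$, that $J\delta f=\{\Theta_C,Jf\}$, and that
its degree $1$ part $\Phi\colon Q\to C$ satisfies $U+\Phi(Q)=C$.
\end{enumerate}
\end{definition}
In (1), $\delta$ makes $U$ a Lie algebroid. We write
$K=U^\circ\subseteq Q$. The ideal $I$ is locally generated by a frame
of $K$ and by lifts to $I^2$ of a frame of $A$. It determines the Dirac
bialgebroid, and two such ideals $I\subseteq I'$ with the same $U$ are
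equal. In (2), $\Phi^t$ is injective on $U$, and we use it to view $U$
as a subbundle of $V$. Then $I=J\inv(I(U))$ is a Dirac bialgebroid.

\begin{lemma}\label{unique}
A $\PP$-Manin pair is determined by $I$ up to a unique isomorphism.
More precisely, the following hold, also for germs.
\begin{enumerate}
\item The metric bundle $C$, with $U$ and $\Phi$, is determined by
$U\subseteq V$.
\item $J$ is the only Poisson morphism extending $\Phi$ with
$J(I)\subseteq I(U)$.
\item $\Theta_C$ is the only element of $I(U)^3$ with
$\{\Theta_C,Jf\}=J\delta f$ for all $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\Phi q\in U$ if and only if $q\in K$, and
$\Phi^t\Phi=\partial$, where $\langle\partial q,q'\rangle=\{q,q'\}$.
Hence $C=(U\oplus Q)/\{(-\partial k,k):k\in K\}$, and the metric is
prescribed on the two summands and between them.

(2) The algebra $\PP$ is generated by $\PP^0$, $\PP^1$ and $I^2$. For
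$\varphi\in I^2$, the action of the derivation $J\varphi$ on functions
and on $\Phi(Q)$ is prescribed. It preserves $U$, and its action on $U$
is determined by pairing with $\Phi(Q)$.

(3) The difference of two such elements commutes with functions, so it
lies in $\Gamma(\wedge^3C)$. Its contractions with $\Phi(Q)$ vanish,
and so does its restriction to $U$. Hence it is zero.
\end{proof}

\subsection{The flat bundle of a Dirac bialgebroid}
Let $\PP$ be the base of a CA-groupoid $\E$, and let $I$ be a Dirac
bialgebroid. The subbundle $K^l\subseteq\E$ is isotropic because
$\{I^1,I^1\}\subseteq I^0=0$. By \eqref{pairing} its orthogonal is
$\s\inv(U)$. We define the metric bundles
\[W=\s\inv(U)/K^l\to G,\qquad C=W|_M,\]
and write $[e]$ for the class of $e$. The bundle $U$ embeds in $C$ as a
Lagrangian subbundle. The map $\Phi(q)=[q]$ satisfies $U+\Phi(Q)=C$ and
$\Phi^t[e]=\tg e$.

For $\varphi\in I^2$ over $a\in\Gamma(A)$, the derivation $\s^*\varphi$
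preserves $K^l$ and covers the left-invariant vector field $a^l$. Set
\begin{equation}\label{connection}
\nabla_{a^l}[e]=[\{\s^*\varphi,e\}].
\end{equation}
Two lifts of $a$ differ by a section of $K\wedge Q$, which acts
trivially on $W$. So $\nabla$ is a metric connection along the
$\tg$-fibres. It is flat because $I^2$ is closed under the bracket. The
sections $[q^r]$ are parallel by Proposition~\ref{base}(3), and the
translations $L_b$ preserve $\nabla$ by \eqref{translation}. The
\textbf{monodromy} $\mu_x$ is the holonomy representation of $\nabla$
on $\tg\inv(x)$.

A \textbf{flat trivialisation} over an open subset of $G$ is an
isometry $\pi\colon W\to\tg^*C$ for which the pullbacks of sections of
$C$ are parallel. It defines a Lagrangian subbundle
\[\D_\pi=\{e\in\s\inv(U):\pi[e]\in U\}.\]
Let $\Sc\subseteq\OO_\E$ be the ideal generated by $\s^*I$, and let
$\RR$ be the Poisson algebra $\{F:\{F,\Sc\}\subseteq\Sc\}/\Sc$.

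\begin{lemma}\label{reduction}
A flat trivialisation induces a Poisson isomorphism
$\pi^*\colon\tg\inv\OO_C\to\RR$, given by $\tg$ and $\pi$ in degrees
$0$ and $1$. Moreover $\Sc\subseteq I(\D_\pi)$, and the restriction of
$\pi^*F$ to $\D_\pi$ is the pullback of $F|_U$ along the surjection
$\D_\pi\to U$.
\end{lemma}
\begin{proof}
Take coordinates $(x,y)$ on $G$ with $\tg(x,y)=x$. Take a frame $k_i$
of $K^l$, and lifts $w_j$ to $\s\inv(U)$ of the pullback of an
orthonormal frame of $C$. Complete them by sections $k^i$ which are
isotropic, orthogonal to the $w_j$ and dual to the $k_i$. This gives
Darboux coordinates.

For $\varphi\in I^2$, the derivation $\s^*\varphi$ differs from a
combination of the $p_y$ by a bivector that preserves $K^l$ and acts
trivially on $W$. Such a bivector lies in $K^l\wedge\E$. Hence $\Sc$ is
generated by the $k_i$ and the $p_y$, and $\RR$ consists locally of the
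functions of $(x,w,p_x)$. This gives $\pi^*$. It does not depend on the
choices, being determined in degrees $0$ and $1$.

Finally choose the frame of $C$ so that $U$ is spanned by constant
combinations of its elements. Then $\D_\pi$ is spanned by the $k_i$ and
by constant combinations of the $w_j$, so all momenta vanish on it. The
last two claims follow.
\end{proof}

\begin{proposition}\label{pair}
Every Dirac bialgebroid in the base of a CA-groupoid comes from a
$\PP$-Manin pair, unique up to a unique isomorphism.
\end{proposition}
\begin{proof}
Parallel transport gives a unique germ along $M$ of a flat
trivialisation $\pi_0$ that is the identity over $M$. By
Proposition~\ref{base}, the functions $\tg^*f$ and $\Theta$ define
elements of $\RR$. We define $J$ and $\Theta_C$ by
\begin{equation}\label{J}
\tg^*f=\pi_0^*Jf,\qquad\Theta=\pi_0^*\Theta_C\qquad
\text{in $\RR$, near $M$.}
\end{equation}
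Then $J$ is Poisson and extends $\Phi$, $\{\Theta_C,\Theta_C\}=0$ and
$\{\Theta_C,Jf\}=J\delta f$.

Let $j^*\colon\OO_\E\to\Gamma(\wedge U^*)$ be the restriction to
$\D_{\pi_0}$, followed by the restriction to $U\subseteq\D_{\pi_0}|_M$.
We claim that it kills $I(V)$. This is clear in degrees $0$ and $1$.
For $\Xi\in I(V)^2$, the value $(j^*\Xi)(u,u')$ is
$\pm\{\{\Xi,d\},d'\}|_M$, where $d,d'$ are sections of $\D_{\pi_0}$
extending $u,u'$. It vanishes because $\Xi,d,d'\in I(V)$.

Therefore $j^*\Theta=0$ and $j^*\tg^*f=j^*\s^*f$, and the latter
vanishes for $f\in I$. By Lemma~\ref{reduction}, $\Theta_C|_U=0$ and
$J(I)\subseteq I(U)$. So $(C,U,J)$ is a $\PP$-Manin pair with Dirac
bialgebroid $I$. Uniqueness is Lemma~\ref{unique}.
\end{proof}

\subsection{The exact case}
The core $Q$ is a degenerate Courant algebroid \cite{J18b}, with
pairing $\{q,q'\}$, bracket $\{\delta q,q'\}$ and anchor
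$f\mapsto\{\delta q,f\}$. This is the structure that $\E$ induces on
the sections $q^r$. For $\E=\TT G$ it is the structure on
$A\oplus T^*M$ used in \cite{J14}, and $\delta f=(0,df)$.

\begin{proposition}\label{exact}
Let $\E$ be exact, that is, of rank $2\dim G$ and with surjective
anchor. Let $C$ be a Courant algebroid over $M$. A bundle map
$\Phi\colon Q\to C$ extends to a Poisson morphism $J$ with
$J\delta=\{\Theta_C,J\,\cdot\}$ if and only if it preserves pairings
and brackets and $\Phi\delta f=\mathcal Df$ for $f\in C^\infty(M)$. The
extension is unique. In particular, for $\E=\TT G$ the $\PP$-Manin
pairs are the $A$-Manin pairs.
\end{proposition}
\begin{proof}
Necessity is clear. The anchor of $\E$ sends $V$ into $TM$, because
$\Theta\in I(V)$. It sends $q^r$ to $a^r$, where $a$ is the image of
$\delta q$ in $\Gamma(A)$. So there are local sections $q_i$ such that
the $\delta q_i$ lift a frame of $A$. If $x^j$ are coordinates on $M$,
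the $\delta x^j$ are independent by exactness, and together with the
$q_i$ they form a frame of $Q$. Thus $x^j,\delta x^j,q_i,\delta q_i$
are coordinates on $\MM$.

We must set $J\delta q_i=\{\Theta_C,\Phi q_i\}$, and this defines $J$
locally. The identity $J\delta=\{\Theta_C,J\,\cdot\}$ holds on the
coordinates, hence everywhere. The map $\Phi$ preserves anchors, as one
sees by pairing with $\Phi\delta f$. So $J$ preserves the brackets of
coordinates: this is the hypothesis, except for
$\{\delta q_i,\delta q_k\}=\delta\{\delta q_i,q_k\}$, where it follows
from the compatibility with $\delta$. The local extensions glue by
uniqueness.

For the last claim, pair $\Phi(0,df)-\mathcal Df$ with $\Phi(Q)$ and
with $U$. It vanishes exactly when $\Phi$ and $\iota$ preserve the
anchors.
\end{proof}

\section{The trivialisation associated to a Dirac groupoid}\label{sec:triv}
Let $\E$ be a CA-groupoid of split signature. Fix a morphism of Lie
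groupoids $H\to\widehat G$ over $M$ such that $H\to G$ is a surjective
submersion. One can always take $H=\widehat G$. We use the same letter
for an element of $H$ and for its image.

Let $\D\subseteq\E$ be a Lagrangian subbundle and a subgroupoid, with
units $U$. Then $\D|_M=U\oplus K$ with $K=U^\circ$. Translating by zero
vectors gives $\D\cap\ker\s=K^r$ and $\D\cap\ker\tg=K^l$. Counting
dimensions over $g$ and $g\inv$ shows that $\s$ and $\tg$ map the
fibres of $\D$ onto those of $U$.

\begin{proposition}\label{ideal}
The ideal $I_\D=(\s^*)\inv I(\D)$ satisfies $\tg^*I_\D\subseteq I(\D)$.
It has all the properties of a Dirac bialgebroid with underlying bundle
$U$, except possibly $\delta I_\D\subseteq I_\D$. This inclusion holds
if $\D$ is a Dirac structure.
\end{proposition}
\begin{proof}
Clearly $I_\D^0=0$ and $I_\D^1=\Gamma(K)$. Let $\varphi\in\PP^2$
correspond to $\xi$. Each of $\xi^l$ and $\xi^r$ is tangent to $\D$
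exactly when $\xi|_U$ takes values in the Lie algebroid of $\D$.

Every $a\in\Gamma(A)$ has locally such a lift. Indeed, take a metric
derivation $\Xi$ over $a^r$ that preserves $\D$. Its class in $\PP^2$
is $\xi=\Xi|_V-T\s(\Xi|_V)$, which is tangent to $\D$ along $U$.

Hence $\PP\to\Gamma(\wedge\D^*)$, $f\mapsto(\s^*f)|_\D$, has image
$\s^*\Gamma(\wedge U^*)$. Its kernel is generated by $\Gamma(K)$ and by
these lifts, and $\tg^*$ sends these generators into $I(\D)$. The
kernel is closed under the bracket because $I(\D)$ is, and under
$\delta$ if $\Theta\in I(\D)$.
\end{proof}

Now fix a Dirac bialgebroid $I$, with its Manin pair $(C,U,J)$. We call
a flat trivialisation $\pi$ over all of $G$ \textbf{multiplicative} if
it is the identity over $M$ and
\begin{enumerate}
\item[(M1)] $\pi[q^r]=\Phi q$ for all $q\in\Gamma(Q)$;
\item[(M2)] for $\Lambda\in H$, the element $\pi[L_\Lambda e]$ depends
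only on $\Lambda$ and $\pi[e]$.
\end{enumerate}
Then $\Lambda\cdot\pi[e]=\pi[L_\Lambda e]$ defines an orthogonal
representation of $H$ on $C$. By \eqref{pairing}, (M1) gives
$\Phi^t\pi[e]=\tg e$.

\begin{proposition}\label{bijection}
The map $\pi\mapsto\D_\pi$ is a bijection from multiplicative
trivialisations to Lagrangian subgroupoids $\D$ with $I_\D=I$.
\end{proposition}
\begin{proof}
Let $\pi$ be multiplicative and $d\in\D_\pi$. Since $\pi[d]\in U$ and
$\Phi^t\pi[d]=\tg d$, we have $\tg d\in U$ and $\pi[d]=[\tg d]$. Let
$e\in\E_g$ with $\s e=\tg d$. Choose $\Lambda\in H$ over $g$ and write
$e=L_\Lambda(\tg d)+q^r$. The interchange law gives
$ed=L_\Lambda d+q^r$. By (M1) and (M2),
\begin{equation}\label{invariance}
\pi[ed]=\Lambda\cdot[\tg d]+\Phi q=\pi[e].
\end{equation}
So $\D_\pi$ is closed under products. It is closed under inverses,
because $\pi[d\inv]=\pi[d\inv d]=[\s d]$. Its units are $U$, and
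$I\subseteq I_{\D_\pi}$ by Lemma~\ref{reduction}. Hence $I=I_{\D_\pi}$.
By \eqref{invariance}, $\pi$ is recovered from $\D=\D_\pi$ as
\begin{equation}\label{piD}
\pi[e]=[e\,d\inv],\qquad e\in\E_g,\quad d\in\D_g,\quad\s d=\s e.
\end{equation}

Conversely, given $\D$ with $I_\D=I$, define $\pi$ by \eqref{piD}.
Another choice of $d$ changes $ed\inv$ by an element of
$\D\cap\ker\tg=K^l$. For $e\in\D$ we get $[\tg e]$, so $K^l$ is sent to
zero. Thus $\pi$ is well defined. It is isometric because $\D$ is
isotropic, and right multiplication by elements of $\D_g$ inverts it.
It is the identity over $M$, it satisfies \eqref{invariance} for
$d\in\D$, and $\D_\pi=\D$.

For $\varphi\in I^2$, the flow of $\s^*\varphi$ acts on $\s\inv(U)$ by
right multiplication with elements of $\D$. So $\pi$ is flat. Taking
$d=0$ gives (M1). Finally, (M2) follows from
$L_\Lambda e=L_\Lambda(ed\inv)\cdot d$ and \eqref{invariance}.
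\end{proof}

\begin{proposition}\label{involutive}
Let $\pi$ be multiplicative. Then $\D_\pi$ is a Dirac structure if and
only if $\Theta=\pi^*\Theta_C$ in $\RR$ over all of $G$. For each local
bisection $b$ of $H$ we have, near $M$,
\begin{equation}\label{defect}
L_b^*(\Theta-\pi^*\Theta_C)=\pi^*(\Theta_C+J\theta_b-b^*\Theta_C).
\end{equation}
\end{proposition}
\begin{proof}
If $\Theta=\pi^*\Theta_C$, then $\Theta|_{\D_\pi}=0$ by
Lemma~\ref{reduction}. Conversely let $\D_\pi$ be a Dirac structure.
Near any $g\in G$ write $\tg^*=\pi^*J'$ and $\Theta=\pi^*\Theta'$, with
germs $J'$ and $\Theta'$ at $\tg(g)$. By (M1), $J'$ extends $\Phi$. By
Proposition~\ref{ideal} and Lemma~\ref{reduction},
$J'(I)\subseteq I(U)$ and $\Theta'\in I(U)$. Lemma~\ref{unique} gives
$J'=J$, and then $\Theta'=\Theta_C$.

The translation $L_b$ preserves $\Sc$. By (M2), $L_b^*\pi^*=\pi^*b^*$
in degrees $0$ and $1$, hence in all degrees. Since $\pi=\pi_0$ near
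$M$, \eqref{defect} follows from \eqref{translation} and \eqref{J}.
\end{proof}

\section{The classification of multiplicative Dirac structures}\label{sec:main}
\subsection{Equivariant Manin pairs}
For a section $\zeta$ of the Lie algebroid of $H$, the translations
$L_{\exp\varepsilon\zeta}$ form the flow of a right-invariant metric
linear vector field. We write it $\tg^*\varphi_\zeta$, with
$\varphi_\zeta\in\PP^2$.

\begin{definition}\label{def:equivariant}
An \textbf{equivariant $\PP$-Manin pair} is a $\PP$-Manin pair with an
orthogonal representation of $H$ on $C$ such that:
\begin{enumerate}
\item[(E1)] $\Phi$ is equivariant, and for $\Lambda,\Lambda'\in H$ over
the same $g$,
\[\Lambda'\cdot c-\Lambda\cdot c=\Phi q,\quad\text{where }
q^r(g)=\Lambda'(\Phi^tc)-\Lambda(\Phi^tc);\]
\item[(E2)] $\frac{d}{d\varepsilon}\big|_0(\exp\varepsilon\zeta)^*c
=\{J\varphi_\zeta,c\}$ for all $\zeta$ and all $c\in\Gamma(C)$;
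\item[(E3)] over each $g\in G$ passes a local bisection $b$ of $H$ with
$b^*\Theta_C=\Theta_C+J\theta_b$.
\end{enumerate}
\end{definition}
The proof below works for every choice of $H$. It also shows that the
equation in (E3) then holds for all local bisections.

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Propositions~\ref{pair}, \ref{ideal} and~\ref{bijection} we may fix
$I$ and $(C,U,J)$. We have to match the multiplicative $\pi$ for which
$\D_\pi$ is Dirac with the representations satisfying (E1)--(E3).

Take such a $\pi$, with its representation. Then (E1) follows from (M1)
and from $L_{\Lambda'}e-L_\Lambda e=(\Lambda'(\tg e)-\Lambda(\tg e))\cdot0$.
Differentiating
$L_{\exp\varepsilon\zeta}^*\pi^*c=\pi^*(\exp\varepsilon\zeta)^*c$ and
using \eqref{J} gives (E2). Proposition~\ref{involutive} gives the
equation in (E3) for all $b$.

Conversely take a representation satisfying (E1)--(E3). For
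$\Lambda\in H$ over $g$, the translation $L_\Lambda$ induces an
isometry $C_{\s(g)}\to W_g$. We are forced to set
\[\pi[L_\Lambda e]=\Lambda\cdot[e],\qquad[e]\in C_{\s(g)}.\]
If $\Lambda'$ also lies over $g$, then
$L_{\Lambda'}e=L_\Lambda(e+\Lambda\inv\cdot q)$, with $q$ as in (E1)
for $c=[e]$. By (E1),
$\Lambda\cdot[e+\Lambda\inv\cdot q]=\Lambda\cdot[e]+\Phi q=\Lambda'\cdot[e]$.
So $\pi$ is well defined. It is smooth because $H\to G$ has local
sections. It is an isometry and the identity over $M$. It satisfies
(M2) by construction, and (M1) because $\Phi$ is equivariant.

It remains to check flatness and involutivity. By \eqref{J}, $\pi_0$
intertwines the flow of $\tg^*\varphi_\zeta$ with that of
$J\varphi_\zeta$. By (E2), so does $\pi$. The two agree over $M$, and
these flows sweep out a neighbourhood of $M$ in $G$. Hence $\pi=\pi_0$
near $M$, so $\pi$ is flat there. Since $\pi\circ L_b=b\circ\pi$ and
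$L_b$ preserves $\nabla$, it is flat everywhere. Thus $\pi$ is
multiplicative. By (E3) and \eqref{defect}, $\Theta=\pi^*\Theta_C$ near
every $g$, so $\D_\pi$ is a Dirac structure. The two constructions are
inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The $\tg$-fibres are connected. So there is at most one flat
trivialisation over $G$ that is the identity over $M$, and there is one
exactly when all $\mu_x$ are trivial. With
Proposition~\ref{bijection}, this proves uniqueness and the necessity
of the condition.

Suppose that such a $\pi$ exists. It satisfies (M1) because $[q^r]$ is
parallel. A translation $L_\Lambda$ maps parallel sections over one
$\tg$-fibre to parallel sections over another, which gives (M2).
Finally, $\Theta-\pi^*\Theta_C$ is a section of
$\RR\simeq\tg\inv\OO_C$. It is therefore locally constant along the
$\tg$-fibres, and it vanishes near $M$ by \eqref{J}. So it vanishes
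everywhere, and $\D_\pi$ is a multiplicative Dirac structure with Dirac
bialgebroid $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
Take $\E=\TT G$ and $H=J^1G$. An element of $J^1G$ is a subspace
$P\subseteq T_gG$ complementary to $\ker T\s$ and to $\ker T\tg$, and
we send it to $\Lambda=P\oplus P^\circ$. By Proposition~\ref{exact},
the $\PP$-Manin pairs are the $A$-Manin pairs.

If $b$ is the jet of a local bisection of $G$, then $L_b$ is the
natural lift to $\TT G$ of a local diffeomorphism. So it preserves
$\Theta$, and $\theta_b=0$. For these $b$, the equation in (E3) says
that $b$ acts by a Courant automorphism.

The lifted flow of $a^r$ is generated by $\lb(a^r,0),\cdot\rb$, so
$\varphi_{j^1a}=\delta(a,0)$. The sections $j^1a$ span the Lie
algebroid of $J^1G$, and (E2) is $C^\infty(M)$-linear in $\zeta$. Hence
(E2) is condition (2).

When $\Phi$ is equivariant, it suffices to impose the formula in (E1)
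for $\Lambda$ a unit of $H$. Then $\Lambda'$ comes from
$P=\{X+\psi X\}$, and
\[\Lambda'(X,\alpha)=(X+\psi X,\,\alpha+\tg^*\eta).\]
The covector must annihilate $P$, which means
$\psi^t\alpha+(1+\rho\psi)^t\eta=0$. This gives condition (3).
\end{proof}

\subsection{Integration recipe}
Over a source connected groupoid, a Dirac bialgebroid is integrated as
follows.
\begin{enumerate}
\item[Step 1:] Form $W=\s\inv(U)/K^l$ with the connection
\eqref{connection}.
\item[Step 2:] Check that its holonomy along the target fibres is
trivial.
\item[Step 3:] Spread $U\subseteq W|_M$ over $G$ by parallel transport,
and take the preimage in $\s\inv(U)$.
\end{enumerate}

\section{The ambient CA-groupoid}\label{sec:ambient}
\subsection{Courant structures on a metric VB-groupoid}
Let $\E$ be a metric VB-groupoid and $\delta$ a differential on $\PP$.
We look for $\Theta\in\OO_\E^3$ with
\begin{equation}\label{pde}
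\{\Theta,\tg^*f\}=\tg^*\delta f\quad\text{for all }f\in\PP,
\qquad\Theta|_\MM=0.
\end{equation}
Since $\delta$ is a derivation of the product,
Proposition~\ref{base}(3) gives a unique $1$-form $\alpha$ along the
$\s$-fibres with $\alpha(X_f)=-(-1)^{|f|}\tg^*\delta f$ for all $f$. It
is closed, because $[X_f,X_{f'}]=X_{\{f,f'\}}$ and $\delta$ is a
derivation of the bracket. The first equation in \eqref{pde} says that
$\Theta$ is a primitive of $\alpha$.

By Lemma~\ref{poincare}, \eqref{pde} has a unique germ of solution
$\Theta_0$ along $M$. For any solution, $\{\Theta,\Theta\}$ commutes
with $\tg^*\PP$ because $\delta^2=0$, and it lies in $I(V)$. Hence
$\{\Theta_0,\Theta_0\}=0$.

\begin{lemma}\label{Z}
Let $\Theta$ solve \eqref{pde} over $G$. Then
$Z=\m^*\Theta-\Theta_1-\Theta_2$ is killed by the vertical vector
fields of $\pr_2\colon\GG^{(2)}\to\GG$.
\end{lemma}
\begin{proof}
The function $(\tg^*f)_1-(\tg^*f)_3$ vanishes on the Lagrangian graph
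of $\m$. So its Hamiltonian vector field is tangent to the graph, where
it corresponds to $(X_f,0)$. It sends $\Theta_1+\Theta_2-\Theta_3$ to
$\pm((\tg^*\delta f)_1-(\tg^*\delta f)_3)$, which vanishes on the
graph. The fields $(X_f,0)$ span the vertical bundle.
\end{proof}

\begin{proposition}\label{lifting}
If $G$ is source simply connected, each differential on $\PP$ comes
from a unique CA-groupoid structure on $\E$.
\end{proposition}
\begin{proof}
By Lemma~\ref{poincare}, \eqref{pde} has a unique global solution, and
$\{\Theta,\Theta\}=0$. The function $Z$ vanishes on the section
$y\mapsto(\tg y,y)$ of $\pr_2$, by the unit law and $\Theta|_\MM=0$.
The fibres of $\pr_2\colon G^{(2)}\to G$ are source fibres. Hence $Z=0$
by Lemmas~\ref{Z} and~\ref{poincare}.
\end{proof}

\begin{definition}\label{def:differential}
An \textbf{equivariant differential} is a differential $\delta$,
together with elements $\theta_b\in\PP^3$, one over the domain of each
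local bisection $b$ of $\widehat G$ and compatible with restriction,
such that
\[\theta_{bc}=\theta_c+c^*\theta_b,\qquad
b^*\delta f=\delta b^*f+\{\theta_b,b^*f\},\qquad
2\delta\theta_b+\{\theta_b,\theta_b\}=0.\]
We also require that $\theta_b=\beta^*\Theta_0$ for all $b$ lying over
some neighbourhood $O$ of $M$ on which $\Theta_0$ solves \eqref{pde}.
\end{definition}
The three equations say that $b^*\delta=\delta+\theta_b$ extends the
action of the bisections on $\PP$ to an action by automorphisms of the
graded Lie algebra $\PP\rtimes\R\delta$.

\begin{proof}[Proof of Theorem~\ref{ambient}(1)]
A CA-groupoid structure gives an equivariant differential by
\eqref{translation}. The same formula shows that $(\delta,\theta)$
determines $\Theta$, since $\widehat G\to G$ is onto.

Conversely let $(\delta,\theta)$ be given. If $c$ lies over $O$, then
\[L_c^*\Theta_0=\Theta_0+\tg^*\theta_c\quad\text{near }M.\]
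Indeed, both sides restrict to $\theta_c$ on $\MM$, and both have
bracket $\tg^*c^*\delta f$ with $\tg^*c^*f$; now use
Lemma~\ref{poincare}.

For any $b$, define $\Theta^b$ on the image of $O$ under $L_b$ by
$L_b^*\Theta^b=\Theta_0+\tg^*\theta_b$. A bisection $b'$ passing over a
point of this image is locally of the form $bc$, with $c$ over $O$.
Near $M$ we then have
\[L_{b'}^*\Theta^b=\Theta_0+\tg^*(\theta_c+c^*\theta_b)
=L_{b'}^*\Theta^{b'}.\]
So the $\Theta^b$ glue to a function $\Theta$ over $G$, with
$\beta^*\Theta=\theta_b$.

The second equation of Definition~\ref{def:differential} gives
\eqref{pde}, and the third gives $\{\Theta,\Theta\}=0$. The first gives
$L_b^*\Theta=\Theta+\tg^*\theta_b$ everywhere, as one checks after
pulling back by $L_c$ for arbitrary $c$. Thus $Z$ vanishes on the local
sections $y\mapsto(\beta(\tg y),y)$ of $\pr_2$. These pass through
every point of $G^{(2)}$, so $Z=0$ by Lemmas~\ref{Z}
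and~\ref{poincare}.
\end{proof}

\subsection{Integration of Poisson Lie $2$-algebroids}\label{sec:lie3}
A Poisson manifold $\PP$ of degree $2$ defines a VB-algebroid $\A\to V$
over $A\to M$, where $\Gamma(A)=\PP^2/\Gamma(\wedge^2Q)$
\cite{LB,J18a}. Write $\ell_q$ for the linear function on $V$ given by
$q\in\Gamma(Q)$. The sections of $\A$ are generated by the linear
sections $\varphi\in\PP^2$ and the core sections $q^\dagger$, with the
relation $qq'=\ell_q\,q'^\dagger-\ell_{q'}\,q^\dagger$. The brackets are
\[[\varphi,\varphi']=\{\varphi,\varphi'\},\qquad
[\varphi,q^\dagger]=\{\varphi,q\}^\dagger,\qquad
[q^\dagger,q'^\dagger]=0.\]
The anchors of $\varphi$ and $q^\dagger$ act on $\PP^0$ and $\PP^1$ by
$\{\varphi,\cdot\}$ and $\{q,\cdot\}$. We call $\PP$
\textbf{integrable} if $\A$ is an integrable Lie algebroid. If $\PP$
comes from $\E$, then $\A$ is the Lie algebroid of $\E$, by
Proposition~\ref{base}.

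We use the following result of \cite{BCdH}. If the total Lie algebroid
of a VB-algebroid is integrable, its source simply connected
integration is a VB-groupoid over the source simply connected
integration of $A$, and it differentiates to the given VB-algebroid.
Moreover, a VB-groupoid is source simply connected exactly when its
base groupoid is.

\begin{proof}[Proof of Theorem~\ref{ambient}(2)]
Let $\E\rr V$ be the source simply connected integration of $\A$.
Define $\kappa_0\in\Gamma(\A^*)$ by $\kappa_0(\varphi)=0$ and
$\kappa_0(q^\dagger)=\ell_q$. This respects the relation above, and it
is a Lie algebroid cocycle. So it integrates to a groupoid morphism
$\kappa\colon\E\to\R$.

Under the scalar multiplication of $\A\to A$, the cocycle $\kappa_0$ is
homogeneous of weight $2$. By uniqueness of integration, so is $\kappa$
on $\E\to G$. Hence $\kappa(e)=\frac12\langle e,e\rangle$ for a
multiplicative symmetric form. Differentiating $\kappa$ along the
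right-invariant vector field of $q^\dagger$ gives
$\langle q^r,e\rangle=\langle q,\tg e\rangle$.

If $e$ is in the radical of this form, then $\tg e=0$. The inverse
$e\inv$ is in the radical too, so $\s e=0$. Thus $e=q^r$ for some $q$,
and $q=0$ by the same formula. So the form is a metric. Since
$\operatorname{rank}\E=2\operatorname{rank}V$, the isotropic graph of
the multiplication is Lagrangian, and $\E$ is a metric VB-groupoid.

The linear sections of $\A$ killed by $\kappa_0$ are exactly the
elements of $\PP^2$. By Proposition~\ref{base} and the formulas for
$\A$, the Poisson algebra of the units of $\E$ is therefore $\PP$.
Proposition~\ref{lifting} makes $\E$ a CA-groupoid with base
$(\PP,\delta)$.

An isomorphism of bases induces an isomorphism of the VB-algebroids
$\A$ preserving $\kappa_0$. It integrates to a unique isomorphism of
groupoids. By uniqueness this commutes with scalar multiplication, so
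it is linear, and it preserves $\kappa$. It preserves $\Theta$ by
Proposition~\ref{lifting}. This proves the equivalence. The last claim
follows from Theorem~\ref{main}(2).
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Dirac Lie groups}
If $G$ is a Lie group, then $J^1G=G$, and condition (3) of
Theorem~\ref{standard} is empty. The image $\Phi(\mathfrak g)$ is
isotropic, so it is a Lagrangian complement of $U$. We obtain the
$G$-equivariant Manin triples $(C,\mathfrak g/\ker\Phi,U)$. For
injective $\Phi$ this is \v Sira\v n's description of Poisson Lie
groups, see \cite{LM14}.

\subsection{Poisson and presymplectic groupoids}
The monodromy $\mu_x$ fixes $F=\Phi(Q_x)$ pointwise, because the
sections $[q^r]$ are parallel. Suppose that $F$ is coisotropic. The
isometries fixing $F$ then form the vector group $\wedge^2F^\perp$, so
$\mu_x$ is a period homomorphism. It vanishes if the first homology of
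the target fibre is a torsion group.

This applies to Lie bialgebroids, where $C=A\oplus A^*$ and
$F\supseteq A_x$. It applies also to IM-$2$-forms, where $C=\TT M$ and
$F^\perp=\rho(A_x)^\circ$.

\subsection{Multiplicative distributions}
In general the obstruction is not given by periods. Let $\Gamma$ be a
discrete subgroup of a simply connected Lie group $N$, and let
$M=\Gamma\backslash N$. The diagonal left translations of $N\times N$
define a multiplicative foliation $F$ on the fundamental groupoid
$\Gamma\backslash(N\times N)$. So $F\oplus F^\circ$ defines a Dirac
bialgebroid over $A=TM$, with $K=0$.

On the pair groupoid $G=M\times M$ we have $W=\TT M\times\overline{\TT M}$.
Along a target fibre, $\nabla$ is trivial on the first factor. On the
second factor it is induced by the flat connection whose parallel
sections are the local right-invariant vector fields. Hence, up to
conjugation,
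\[\mu_x(\gamma)=1\oplus\operatorname{Ad}_\gamma\oplus
(\operatorname{Ad}_\gamma\inv)^t,\qquad\gamma\in\Gamma.\]
The Dirac bialgebroid integrates to $M\times M$ if and only if $\Gamma$
is central. For the binary icosahedral group in $SU(2)$ it does not,
although the source fibres are homology spheres.

\subsection{\'Etale groupoids}
Let $G$ be \'etale, so that $A=0$ and $J^1G=G$. An $A$-Manin pair is
given by a foliation $U=F\subseteq TM$, with $C=F\oplus F^*$. A
representation as in Theorem~\ref{standard} exists only if $F$ is
invariant. It then has the form
$g\cdot(X,\alpha)=g_*(X,\alpha+\mathbf i_X\omega_g)$, where $\omega$ is
a closed leafwise $2$-form on $G$ with
$\omega_{gh}=\omega_h+h^*\omega_g$. So the multiplicative Dirac
structures on $G$ are the pairs $(F,\omega)$. The Dirac bialgebroid
only records $F$.

\subsection{A non-integrable example}\label{ex:nonint}
Let $M=S^2$, with area form $\omega$, and let $Q$ be trivial with frame
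$q_1,q_2$. Set $\PP^2=\mathfrak X(M)\oplus C^\infty(M)q_1q_2$,
$\delta=0$ and
\[\{X,f\}=X(f),\qquad\{X,Y\}=[X,Y]+\omega(X,Y)q_1q_2,\qquad
\{X,q_i\}=\{q_i,q_j\}=0.\]
Then $A=TS^2$ is integrable, and $I=\PP^{>0}$ is a Dirac bialgebroid.
The leaves of $\A$ are the spheres $S^2\times\{v\}$ with $v\in\R^2$.
Its isotropy is abelian, and its monodromy group at $v$ in the sense of
\cite{CF} is generated by $(\int\omega)(-v_2,v_1)$. These groups are
not uniformly discrete near $v=0$, so $\A$ is not integrable \cite{CF}.
Hence no CA-groupoid has this base. See \cite{BCO} for the general
obstructions to the integrability of VB-algebroids.

\appendix
\section{Proof of Proposition~\ref{base}}
(1) Let $\Xi$ be a metric linear vector field on $\E$. Then
$\xi=\Xi|_V-T\s(\Xi|_V)$ is a linear section of the Lie algebroid of
$\E$. It satisfies $d\kappa(\xi)=0$, because $\kappa$ vanishes on $V$,
and it is zero exactly when $\Xi\in I(V)$. Conversely, $\kappa$ is a
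groupoid morphism, so for every such $\xi$ the linear vector fields
$\xi^r$ and $\xi^l$ are metric. Thus each $\varphi\in\PP^2$ has a
unique right-invariant representative $\tg^*\varphi$ and a unique
left-invariant representative $\s^*\varphi$.

In degrees $0$ and $1$ we use the pullbacks of functions on $M$ and of
linear functions on $V$. These rules respect products of degree $2$.
Indeed, $(\tg^*f)\xi^r$ is right-invariant, and so is the vector field
\[(\ell_q\circ\tg)(q'^r)^\uparrow-(\ell_{q'}\circ\tg)(q^r)^\uparrow\]
of $q^rq'^r$, where $\uparrow$ is the vertical lift. The same holds on
the left. We obtain maps $\tg,\s\colon\GG\to\MM$ that are the identity
on $\MM$. They are submersions, because frames of $Q$ and of $A$ give
pointwise independent invariant sections and vector fields.

(2) Let $\mathcal L\subseteq\GG\times\GG\times\overline\GG$ be the
Lagrangian submanifold given by the graph of the multiplication. The
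functions
\begin{equation}\label{three}
(\tg^*f)_1-(\tg^*f)_3,\qquad(\s^*f)_2-(\s^*f)_3,\qquad
(\s^*f)_1-(\tg^*f)_2
\end{equation}
vanish on $\mathcal L$. This is clear in degrees $0$ and $1$. In degree
$2$ their vector fields are $(\xi^r,0,\xi^r)$, $(0,\xi^l,\xi^l)$ and
$(\xi^l,-\xi^r,0)$, which are tangent to the graph.

So $\mathcal L$ projects to $\GG^{(2)}$. This projection is an
isomorphism in degrees $0$ and $1$. In degree $2$ its tangent map
projects the conormal bundle of the graph of $G^{(2)}\to G$ to the
first two factors. That map is injective because $G^{(2)}\to G$ is a
submersion, and both sides have rank $\dim G+\dim M$. Hence
$\mathcal L$ is the graph of a map $\m$, and the symplectic form
$\Omega$ satisfies $\m^*\Omega=\Omega_1+\Omega_2$.

A local bisection $b$ is a Lagrangian subbundle over a bisection $S$ of
$G$. The corresponding Lagrangian submanifold is mapped isomorphically
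by $\s$ to an open part of $\MM$. In degree $2$ this holds because the
vector fields $a^l$ span a complement of $TS$. Let $\beta$ be the
inverse. Since $\beta^*\Omega=0$, the map
$y\mapsto\m(\beta(\tg y),y)$ is symplectic. It agrees with $L_b$ in
degrees $0$ and $1$, so it equals $L_b$. For the unit bisection this is
the left unit law, and the right unit law is symmetric.

(3) By the unit laws, a function $F$ with $F_1-F_3$ vanishing on
$\mathcal L$ equals $\tg^*(F|_\MM)$. Likewise, if $F_2-F_3$ vanishes on
$\mathcal L$, then $F=\s^*(F|_\MM)$. The ideal of $\mathcal L$ is
closed under the bracket, which we apply to the functions
\eqref{three}.

Two functions of the first type show that $\{\tg^*f,\tg^*f'\}$ lies in
$\tg^*\PP$. This defines the bracket on $\PP$. Functions of the first
and second types give $\{\tg^*f,\s^*f'\}=0$. Two functions of the third
type give $\{\s^*f,\s^*f'\}=-\s^*\{f,f'\}$. The $X_f$ are therefore
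$\s$-vertical. They are independent because $\tg$ is a submersion, and
they span the vertical bundle because $\MM$ has half the dimension of
$\GG$.

(4) The graph is a Dirac structure exactly when
$\Theta_1+\Theta_2-\Theta_3$ vanishes on $\mathcal L$. The unit law
then gives $\Theta|_\MM=0$. Bracketing with the first two types in
\eqref{three} gives $\{\Theta,\tg^*f\}=\tg^*\delta f$ and
$\{\Theta,\s^*f\}=\s^*\delta'f$ for some maps $\delta$ and $\delta'$.
Both $\Theta$ and $\tg^*f-\s^*f$ lie in $I(V)$, so their bracket does
too. Hence $\delta=\delta'$. \qed

\end{document}
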